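\documentclass[letterpaper]{scrartcl}
\usepackage[total={16.2cm, 23.5cm}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\F}{\mathcal{F}}
\newcommand{\score}{\mathrm{score}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Short Proofs of Proportionality under Feasibility Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study approval elections whose outcome must belong to a given family of feasible sets. Masařík, Pierczyński and Skowron showed that Proportional Approval Voting (PAV) guarantees extended justified representation exactly when this family is a matroid. We give a short proof of their theorem. A dummy candidate stands in for an underrepresented group, and one count of marginal contributions then locates an improving swap. The only matroid lemma in the proof also yields their characterisation for Phragm\'en's method. Their remaining main result, that base fully justified representation can be met under arbitrary constraints, follows by serving disjoint groups in order of cost per voter.
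\end{abstract}

\section{Introduction}

We look at elections in which only certain sets of candidates may win. Choosing a committee, choosing one subject to quotas, and deciding a list of separate issues are all of this kind. Masařík, Pierczyński and Skowron~\cite{MPS} defined proportionality for every such election at once, by extending the axioms of extended, proportional and fully justified representation (EJR~\cite{JR}, PJR~\cite{PJR}, FJR~\cite{PPS}). Their central result is that PAV satisfies EJR, and Phragm\'en's method satisfies PJR, if and only if the constraints form a matroid. They also showed that the weaker \emph{base} versions of the axioms can be met whatever the constraints are.

Our contribution is a simpler route to these results. We prove them in full, from the definitions alone.

\begin{enumerate}
\item \textbf{PAV} (Theorem~\ref{thm:pav}). The proof in~\cite{MPS} collects all the winners that can be exchanged for a candidate of the aggrieved group and assigns a replacement to each. It then bounds the total effect of all these swaps by a chain of estimates, with separate accounting for unrepresented voters, and it needs an auxiliary lemma on single swaps. We reverse the order. We first mark the winners that are too valuable to give up, which takes one count and does not involve the constraints. The matroid then supplies a swap that spares them, and this is the only swap we evaluate.

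\item \textbf{Phragm\'en's method} (Theorem~\ref{thm:phragmen}). Here the original proof is already short. We observe that it reduces to the same lemma as PAV, with no case distinction.

\item \textbf{Existence} (Theorem~\ref{thm:existence}). The proof in~\cite{MPS} is an induction over modified elections, which reruns a greedy partition with each group deactivated in turn. We replace the induction with one sorting step.
\end{enumerate}

\subsubsection*{Related Work}

The model, the axioms and the three theorems are due to~\cite{MPS}. So is the device behind our Lemma~\ref{lem:room}, namely deleting $\ell-1$ candidates before applying the exchange property. Our two counterexamples are versions of theirs with explicit numbers of voters.

That the marginal PAV contributions of the winners add up to at most $n$ goes back to Aziz et al.~\cite{JR}. Casey~\cite{Casey} gives a streamlined account for committee elections and relates PAV to payments. In that setting one adds a candidate and drops the least valuable winner. Under constraints this swap may be infeasible, and the dummy candidate is our way around the problem. Mavrov, Munagala and Shen~\cite{MMS} showed that PAV satisfies the weaker axiom of restrained EJR for matroids, and Chandak, Goel and Peters~\cite{CGP} analysed it for sequential decisions. Later work carries the model over to additive utilities~\cite{Skowron} and to ranked ballots~\cite{KPS}. We know of no proof of the three theorems in full generality other than that of~\cite{MPS}.

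The first stage of our existence proof is the Greedy Cohesive Rule (see~\cite{PPS}), which~\cite{MPS} also uses. The idea of serving the chosen groups in a sorted second stage appears in temporal voting, in the work of Elkind et al.~\cite{EOPT} and Phillips et al.~\cite{PETW}. We supply a sorting key that works for arbitrary constraints.

\section{The Model}

An \emph{election} has a finite set $C$ of candidates, a set $N$ of $n$ voters, and a ballot $A_i\subseteq C$ for each voter $i$. The utility of $i$ for a set $W$ is $u_i(W)=|A_i\cap W|$. A \emph{group} is a nonempty set $S\subseteq N$, and $A_S=\bigcap_{i\in S}A_i$ is the set of candidates approved by all its members. We write $W+c$ for $W\cup\{c\}$ and $W-c$ for $W\setminus\{c\}$.

\subsection*{Feasibility Constraints}

The election also specifies a nonempty family $\F\subseteq 2^C$ of \emph{feasible} sets, closed under taking subsets. An \emph{outcome} is a feasible set.

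\begin{definition}[Matroid constraints]
The family $\F$ is a \emph{matroid} if it has the exchange property:
\begin{equation}\tag{EP}\label{EP}
\text{if } X,Y\in\F \text{ and } |X|<|Y|, \text{ then } X+c\in\F \text{ for some } c\in Y\setminus X.
\end{equation}
\end{definition}

\section{Definition of Proportionality}

Given a group $S$ and a number $\ell$, call a set $T$ of candidates \emph{small for $(S,\ell)$} if
\begin{equation}\label{eq:small}
|T|+\ell\;\le\;\frac{\ell n}{|S|}.
\end{equation}
To read this, give each voter $\ell/|S|$ dollars, so that $S$ can just pay for $\ell$ candidates at one dollar each. Then $T$ is small if the other voters can pay for it. Condition~\eqref{eq:small} is the negation of the inequality $|S|/n>\ell/(|T|+\ell)$ that appears in the formal definitions of~\cite{MPS}.

\begin{definition}[EJR and PJR~\cite{MPS}]
Let $\ell$ be a positive integer. A group $S$ \emph{deserves $\ell$ candidates in} an outcome $W$ if for every $T\subseteq W$ that is small for $(S,\ell)$ there is $X\subseteq A_S$ with $|X|\ge\ell$ and $T\cup X\in\F$. The outcome $W$ satisfies
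\begin{itemize}
\item \emph{EJR} if, for all such $S$ and $\ell$, some $i\in S$ has $u_i(W)\ge\ell$;
\item \emph{PJR} if, for all such $S$ and $\ell$, we have $|W\cap\bigcup_{i\in S}A_i|\ge\ell$.
\end{itemize}
The group \emph{deserves $\ell$ candidates} if such an $X$ exists for every small $T\in\F$. Imposing the two conclusions only on these groups defines \emph{Base EJR} and \emph{Base PJR}.
\end{definition}

Base PJR is the weakest of the four axioms, so our counterexamples will target it. They rely on one observation. If $|S|>\ell(n-|S|)$, then only the empty set is small, and therefore:
\begin{equation}\label{eq:large}
\text{if $|S|>\ell(n-|S|)$ and $A_S$ contains a feasible set of size $\ell$, then $S$ deserves $\ell$ candidates.}
\end{equation}
The positive results for both rules rely on the following lemma.

\begin{lemma}\label{lem:room}
Let $\F$ be a matroid and let $S$ deserve $\ell$ candidates in an outcome $W$. If $D\subseteq W$ satisfies $|D\cap A_S|<\ell$ and $|D|+1\le \ell n/|S|$, then $D+a\in\F$ for some $a\in A_S\setminus D$.
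\end{lemma}

\begin{proof}
Delete $\min(\ell-1,|D|)$ candidates from $D$, including all of $D\cap A_S$, and call the rest $T$. Then $|T|+\ell=\max(|D|+1,\ell)\le\ell n/|S|$, so $T$ is small. Hence $T\cup X\in\F$ for some $X\subseteq A_S$ with $|X|\ge\ell$. As $T$ and $X$ are disjoint, $|T\cup X|\ge|T|+\ell>|D|$. Apply~\eqref{EP} to $D$ and $T\cup X$.
\end{proof}

\section{Proportional Approval Voting}

\begin{definition}[PAV]
Let $H(j)=1+\frac12+\dots+\frac1j$, with $H(0)=0$. PAV returns the outcomes $W$ that maximise $\score(W)=\sum_{i\in N}H(u_i(W))$.
\end{definition}

\begin{theorem}\label{thm:pav}
If $\F$ is a matroid, then every PAV outcome satisfies EJR. If it is not, then there is an election with constraints $\F$ in which every PAV outcome violates Base PJR, and hence Base EJR.
\end{theorem}

\begin{proof}
\emph{Matroids.} Suppose that $S$ deserves $\ell$ candidates in an outcome $W$, but $u_i(W)<\ell$ for all $i\in S$. We find an outcome with a higher score.

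For the purpose of scoring only, introduce a dummy candidate $z$ approved by exactly the voters in $S$. Let each voter split one dollar equally among the candidates she approves in $W+z$, if there are any, and let $p(c)$ be the total that $c$ receives. Since $H(j)-H(j-1)=1/j$, removing $c$ from $W+z$ lowers the score by exactly $p(c)$. Put
\[
D=\{c\in W : p(c)\ge p(z)\}.
\]
Each voter in $S$ gives $z$ at least $1/\ell$, so every member of $D+z$ receives at least $|S|/\ell$. At most $n$ dollars are paid out, and so
\[
|D|+1\le \ell n/|S|.
\]
A candidate in $W\cap A_S$ is paid by every voter who pays $z$, and so belongs to $D$. There are fewer than $\ell$ such candidates. Lemma~\ref{lem:room} therefore gives $a\in A_S\setminus D=A_S\setminus W$ with $D+a\in\F$.

If $D=W$, then $W+a$ is a better outcome. Otherwise, use~\eqref{EP} to extend $D+a$ by members of $W$ until it has size $|W|$. The result is an outcome $W+a-c$ with $c\in W\setminus D$. Every supporter of $z$ approves $a$, so
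\[
\score(W+a-c)\;\ge\;\score(W+z-c)\;=\;\score(W)+p(z)-p(c)\;>\;\score(W).
\]

\emph{Non-matroids.} Choose $X,Y$ violating~\eqref{EP} with $|X\setminus Y|$ as small as possible. There is some $x\in X\setminus Y$, because all subsets of $Y$ are feasible. By minimality, \eqref{EP} can be applied twice in succession to extend $X-x$ from $Y$. This gives distinct $y,y'\in Y\setminus X$ with $X-x+y+y'\in\F$.\footnote{This local form of a violation of~\eqref{EP} is standard; see~\cite[Chapter~39]{Schrijver}.}

Let $\ell=|X|$. Take $3\ell+1$ voters with ballot $X$ and three voters with ballot $\{y,y'\}$. By~\eqref{eq:large}, the first group deserves $\ell$ candidates. An outcome satisfying Base PJR thus contains $X$, so it contains neither $y$ nor $y'$, and its score is $\score(X)$. It is not a PAV outcome, since
\[
\score(X-x+y+y')-\score(X)=3\cdot\frac32-\frac{3\ell+1}{\ell}\ge\frac12.\qedhere
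\]
\end{proof}

The argument for matroids gives two further guarantees with little change.

\begin{remark}[Average utility]
We used the assumption on the utilities only to get $|W\cap A_S|<\ell$ and $p(z)=\sum_{i\in S}1/(u_i(W)+1)\ge|S|/\ell$. Both hold as soon as the \emph{average} utility in $S$ is at most $\ell-1$, the second by convexity. So a group that deserves $\ell$ candidates in a PAV outcome has average utility above $\ell-1$. For committee elections this bound is known~\cite{AEHLSS}.
\end{remark}

\begin{remark}[Local search]
Let $k\ge1$ be the largest size of an outcome. For EJR it suffices that no feasible addition or swap raises the score by $1/k^2$ or more, which is the threshold used for committees in~\cite{CE}. To see this, take $D=\{c\in W:p(c)>p(z)-1/k^2\}$. Then $(|D|+1)\,p(z)<n+1/k$. We have $\ell\le k$ because $\emptyset$ is small, so $(|D|+1)|S|<\ell n+1$. By integrality $|D|+1\le\ell n/|S|$, and the addition or swap found above gains at least $1/k^2$. Local search therefore reaches EJR within $nk^2H(k)$ steps.
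\end{remark}

\section{Phragm\'en's Sequential Method}

\begin{definition}[Phragm\'en's method~\cite{BFJL,MPS}]
Every voter starts with no money and earns one dollar per unit of time. A candidate is \emph{available} if she has not been bought and adding her to those already bought gives a feasible set. As soon as the supporters of an available candidate hold one dollar in total, they spend it to buy her. Purchases at the same instant are handled one by one, in any order. The outcome is the set of all candidates ever bought.
\end{definition}

\begin{theorem}\label{thm:phragmen}
If $\F$ is a matroid, then the outcome of Phragm\'en's method satisfies PJR. If it is not, then there is an election with constraints $\F$ in which the outcome violates Base PJR.
\end{theorem}

\begin{proof}
\emph{Matroids.} Suppose that $S$ deserves $\ell$ candidates in the outcome $W$, but $|W\cap\bigcup_{i\in S}A_i|<\ell$. Let $D$ be the set bought once all purchases up to and including time $\ell/|S|$ are complete. By then $S$ has earned $\ell$ dollars and spent at most $\ell-1$, so it still holds a dollar. All voters together have earned $\ell n/|S|$, so $|D|+1\le\ell n/|S|$. Also $|D\cap A_S|<\ell$. By Lemma~\ref{lem:room}, some candidate in $A_S$ is still available. The group $S$ can pay for her, so the purchases were not complete, a contradiction.

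\emph{Non-matroids.} Let $X,Y$ violate~\eqref{EP}, and let $\ell=|Y|$. Take $\ell+1$ voters with ballot $X\cup Y$ and one voter with ballot $X$. By~\eqref{eq:large}, the first group deserves $\ell$ candidates. The members of $X$ are the only unanimously approved candidates, so they are bought first. After that no member of $Y\setminus X$ is available. The outcome is $X$, and $|X|<\ell$.
\end{proof}

\section{General Monotone Utility Functions}

In this section $\F$ is arbitrary, and each $u_i\colon 2^C\to\mathbb{R}$ is any function that is monotone under inclusion.

\begin{definition}[Base FJR~\cite{MPS}]
For $\alpha,\beta\ge0$, a group $S$ is \emph{$(\alpha,\beta)$-cohesive} if for every $T\in\F$ that is small for $(S,\alpha)$ there is $X\subseteq C$ with $|X|=\alpha$, $T\cup X\in\F$, and $u_i(X)\ge\beta$ for all $i\in S$. An outcome $W$ satisfies \emph{Base FJR} if every $(\alpha,\beta)$-cohesive group has a member $i$ with $u_i(W)\ge\beta$.
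\end{definition}

With approval ballots, a group that deserves $\ell$ candidates is $(\ell,\ell)$-cohesive. Hence Base FJR implies Base EJR and Base PJR.

\begin{theorem}\label{thm:existence}
Under arbitrary constraints and monotone utilities, some outcome satisfies Base FJR.
\end{theorem}

\begin{proof}
Call $(S,\beta)$ a \emph{claim} if $S$ is $(\alpha,\beta)$-cohesive for some $\alpha$. Rounding $\beta$ up to the nearest value taken by a utility function preserves cohesiveness, so only finitely many claims need to be met. Go through them in order of nonincreasing $\beta$, and keep a claim if its group is disjoint from all the groups kept before.

Write the kept claims as $(S_r,\beta_r)$, where $S_r$ is $(\alpha_r,\beta_r)$-cohesive, and renumber them so that the cost per voter $\alpha_r/|S_r|$ is nondecreasing. We choose sets $X_1,X_2,\dots$ in this order, with $|X_r|=\alpha_r$, keeping their union feasible. At step $r$, the union $T=\bigcup_{j<r}X_j$ is small for $(S_r,\alpha_r)$, because the groups are disjoint:
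\[
|T|+\alpha_r\;\le\;\sum_{j\le r}\alpha_j\;\le\;\frac{\alpha_r}{|S_r|}\sum_{j\le r}|S_j|\;\le\;\frac{\alpha_r n}{|S_r|}.
\]
Cohesiveness thus provides $X_r$ with $T\cup X_r\in\F$ and $u_i(X_r)\ge\beta_r$ for all $i\in S_r$.

Let $W=\bigcup_r X_r$. Every claim $(S,\beta)$ shares a voter $i$ with a kept claim $(S_r,\beta_r)$ that has $\beta_r\ge\beta$. For this voter, $u_i(W)\ge u_i(X_r)\ge\beta$.
\end{proof}

The same proof covers weighted candidates: replace $|T|$ by the weight of $T$, and let $X$ have weight at most $\alpha$.

\section{Conclusion}

All three theorems come down to showing that a suitable set is small. For PAV this set is drawn from the winners with large marginal contributions, and for Phragm\'en's method from the early purchases. In the existence proof it consists of the candidates given to groups with a lower cost per voter. The exchange property is needed only to turn a group's entitlement into a single addition or swap.

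Our arguments do not settle the question raised in~\cite{MPS} of whether EJR itself can be met under arbitrary constraints. A group may deserve candidates in one outcome and not in another, so the claims cannot be listed in advance as they are in Theorem~\ref{thm:existence}.

\end{document}
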